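\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\title[Round wandering domains and the divergence theorem]{Round wandering domains of tori\\ and the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\id{\operatorname{id}}
\newcommand\dv{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
We give a short proof of S.~Merenkov's theorem that, for $n\geq2$, a Denjoy-type $C^1$-diffeomorphism of the $n$-torus cannot have round wandering domains. The proof integrates one explicit function over the torus. Its only analytic tools are the change of variables formula and the divergence theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
\noindent
In~\cite{Me19}, S.~Merenkov showed that one cannot turn a minimal translation of a torus of dimension at least two into a $C^1$-diffeomorphism by blowing up orbits to Euclidean balls. The purpose of this note is to prove his result, stated below, by calculus alone. The terminology is recalled in Section~\ref{S:Prelim}.

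\begin{theorem}[Merenkov]\label{T:Main}
Let $n\geq2$. No $C^1$-diffeomorphism of $\T^n$ of Denjoy type has round wandering domains.
\end{theorem}

On the circle, A.~Denjoy~\cite{De32} ruled out wandering intervals for $C^2$-diffeomorphisms with irrational rotation number, and gave $C^1$ examples that have them. The study of round wandering domains on tori goes back to A.~Norton and D.~Sullivan~\cite{NS96}, who excluded them for $C^3$-diffeomorphisms of $\T^2$. A.~Navas~\cite{Na18} did the same for $C^{n+1}$-diffeomorphisms of $\T^n$. Some restriction on shape is needed in Theorem~\ref{T:Main}, since P.~D.~McSwiggen~\cite{McS93, McS95} constructed examples of class $C^{n+1-\epsilon}$ with wandering topological discs.

The proof in~\cite{Me19} first shows that a lift of the diffeomorphism is conformal off the balls. It then extends this part of the map equivariantly under a reflection group, following M.~Bonk, B.~Kleiner and S.~Merenkov~\cite{BKM09}, and proves that the quasiconformal extension is a similarity. Merenkov later treated wandering domains of bounded geometry in two settings: quasiconformal maps of $\T^n$ whose minimal set has measure zero~\cite{Me21}, and $C^1$-diffeomorphisms of closed surfaces of positive genus~\cite{Me24}. Both papers rest on extremal mass distributions for a version of O.~Schramm's transboundary modulus~\cite{Sch95}.

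Our argument uses no conformal or quasiconformal geometry. For a lift $F$ of the diffeomorphism, we consider the continuous periodic function
\begin{equation}\label{E:Phi}
\Phi=\det DF-\dv F+n-1 .
\end{equation}
Its mean over the torus is zero. Its mean over a wandering ball is non-negative, and is positive if $F$ changes the radius of the ball. Since small balls accumulate on the remaining set, $\Phi\geq0$ almost everywhere on that set. Hence $F$ changes no radius, and the balls have no room to wander.

Some ideas here are borrowed. Comparing a Jacobian with a divergence, and estimating the latter on the boundary, is the mechanism of M.~Gromov's proof of the isoperimetric inequality~\cite{Gr86}. The function $\Phi$ was suggested by length--volume estimates of the transboundary kind~\cite{Sch95}. Passing from small balls to their limit points by continuity of $DF$ is the device used in~\cite{Me19} to obtain conformality; see also~\cite{NS96, Na18}. The proof below relies on no result of these papers.

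\section{Preliminaries}\label{S:Prelim}

\subsection{Denjoy-type homeomorphisms}
Let $\psi\colon\R^n\to\T^n=\R^n/\Z^n$ be the projection. We write $|A|$ for the volume of a set $A$, so that $|\T^n|=1$. A translation of $\T^n$ is \emph{minimal} if all its orbits are dense.

As in~\cite{NS96, Me19}, an orientation preserving homeomorphism $f$ of $\T^n$ is of \emph{Denjoy type} if it is not conjugate to a minimal translation, but
$$
h\circ f=R\circ h
$$
for a minimal translation $R$ and a continuous map $h\colon\T^n\to\T^n$ with two properties: $h$ is homotopic to the identity, and the set $V_h$ of points with more than one $h$-preimage is countable. Put
$$
\Omega_p={\rm int}\, h^{-1}(p),\qquad \Omega=\bigcup_{p\in V_h}\Omega_p,\qquad \Lambda=\T^n\setminus\Omega .
$$
The non-empty sets $\Omega_p$ are the \emph{wandering domains} of $f$. They are \emph{round} if $\psi^{-1}(\Omega)$ is the union of a sequence of pairwise disjoint non-empty open Euclidean balls $B_1,B_2,\dots$. These balls may be tangent, and $\Lambda$ may have positive measure.

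\subsection{Wandering balls}
The following consequences of the definitions are standard. We include the proofs for completeness.

\begin{lemma}\label{L:Basic}
Let $f$ be of Denjoy type with round wandering domains, and let $F\colon\R^n\to\R^n$ be a lift of $f$. Then
\begin{enumerate}
\item[(a)] $F-\id$ is $\Z^n$-periodic;
\item[(b)] $F$ and the integer translations permute the balls $B_i$, and $\psi$ is injective on each ball;
\item[(c)] for each $i$, the sets $f^k(\psi(B_i))$, $k\in\Z$, are pairwise disjoint;
\item[(d)] $\Omega$ is dense in $\T^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have homotopies $f\simeq h\circ f=R\circ h\simeq\id$.

(b) The semi-conjugacy gives $f(\Omega_p)=\Omega_{R(p)}$. So $\psi^{-1}(\Omega)$ is invariant under $F$ and under $\Z^n$, and these maps permute its components, which are the balls $B_i$. In particular, $B_i$ is disjoint from $B_i+m$ for $m\in\Z^n\setminus\{0\}$.

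(c) The connected set $\psi(B_i)$ lies in a single $\Omega_p$. Its $k$th iterate lies in $\Omega_{R^k(p)}$, and the points $R^k(p)$ are distinct.

(d) The compact set $h(\overline\Omega)$ contains an orbit of $R$, so it equals $\T^n$. Suppose that a non-empty connected open set $U$ misses $\overline\Omega$. Every value of $h$ on $U$ is also taken on $\overline\Omega$, so $h(U)\subseteq V_h$. Being connected and countable, $h(U)$ is a single point $p$. Then $U\subseteq\Omega_p$, a contradiction.
\end{proof}

By (b), two of the sets $\psi(B_i)$ are either equal or disjoint. We list them without repetition as $D_1,D_2,\dots$ and call them the \emph{wandering balls}. Their union is $\Omega$. Since $\sum_j|D_j|\leq1$, their radii tend to $0$.

\section{Proof of Theorem~\ref{T:Main}}\label{S:Proof}
\noindent
Suppose that $f$ is a $C^1$-diffeomorphism of Denjoy type with round wandering domains. Let $F$ be a lift of $f$ and define $\Phi$ by~\eqref{E:Phi}. By Lemma~\ref{L:Basic}(a), the continuous map $DF$ is periodic, so we may also regard $\Phi$ as a continuous function on $\T^n$. Two lemmas determine the sign of its integral over the wandering balls and over $\Lambda$.

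\begin{lemma}\label{L:Ball}
For each $j$ we have $\int_{D_j}\Phi\geq0$, and the inequality is strict if $|f(D_j)|\neq|D_j|$.
\end{lemma}

\begin{proof}
Let $B$ be one of the balls $B_i$ that project onto $D_j$, and let $r$ be its radius. Its image $F(B)$ is a ball, say with center $b$ and radius $tr$. Since $F$ preserves orientation, the change of variables formula gives
$$
\int_B\det DF=|F(B)|=t^n|B| .
$$
On $\partial B$ we have $|F-b|=tr$. If $\nu$ is the outer unit normal, the divergence theorem gives
\begin{equation}\label{E:Div}
\int_B\dv F=\int_{\partial B}(F-b)\cdot\nu\leq tr\cdot{\rm area}(\partial B)=nt|B| .
\end{equation}
Therefore
$$
\int_{D_j}\Phi=\int_B\Phi\geq\big(t^n-nt+n-1\big)|B| .
$$
As $n\geq2$, the function $t\mapsto t^n$ is strictly convex on $(0,\infty)$, and its tangent line at $t=1$ is $t\mapsto nt-n+1$. So the right-hand side is non-negative, and it is positive unless $t=1$.
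\end{proof}

\begin{lemma}\label{L:Rest}
We have $\Phi\geq0$ almost everywhere on $\Lambda$.
\end{lemma}

\begin{proof}
The boundaries $\partial D_j$ have measure zero, so it suffices to consider a point $x$ that lies in no $\overline{D_j}$. Since $\bigcup_jD_j$ is dense, every neighborhood of $x$ meets infinitely many wandering balls. Since the radii tend to $0$, every neighborhood of $x$ contains a wandering ball. By Lemma~\ref{L:Ball}, each such ball contains a point where $\Phi\geq0$. Hence $\Phi(x)\geq0$ by continuity.
\end{proof}

We now integrate over the whole torus. We have $\int_{\T^n}\det DF=1$, because $f$ is an orientation preserving diffeomorphism of $\T^n$. We have $\int_{\T^n}\dv F=n$, because $F-\id$ is periodic and so its partial derivatives have mean zero. Thus
$$
0=\int_{\T^n}\Phi=\int_\Lambda\Phi+\sum_j\int_{D_j}\Phi .
$$
By the two lemmas, every term on the right is non-negative, so every term vanishes. Lemma~\ref{L:Ball} then gives $|f(D_j)|=|D_j|$ for all $j$. Consequently the pairwise disjoint balls $f^k(D_1)$, $k\geq0$, all have the same positive volume. This contradicts $|\T^n|=1$.
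\qed

\section{Concluding remarks}
\noindent
For $n=1$ the function $\Phi$ vanishes identically and the argument gives nothing, in agreement with Denjoy's examples. For $n=2$ we have $\Phi=\det(DF-I)$, so $\int_B\Phi$ is the signed area enclosed by the loop $F(x)-x$, $x\in\partial B$. In this case the non-negativity in Lemma~\ref{L:Ball} is an integrated form of the circle index lemma of Z.-X.~He and O.~Schramm~\cite{HS93}.

The proof uses little about roundness. Theorem~\ref{T:Main} remains true if the $B_i$ are positively homothetic copies of one bounded open convex set, for instance cubes with sides parallel to the axes. Indeed, let $F(B)=S(B)$, where $S(x)=tx+b$ and $t>0$. For almost every $x\in\partial B$, the vector $\nu(x)$ is the outer normal of the convex set $S(B)$ at $S(x)$. Since $F(x)\in\overline{S(B)}$, we get $(F(x)-S(x))\cdot\nu(x)\leq0$. The divergence theorem now yields
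$$
\int_B\dv F\leq\int_B\dv S=nt|B|,
$$
which replaces~\eqref{E:Div}. The rest of the proof is unchanged.

Continuity of $DF$ is essential in Lemma~\ref{L:Rest}. For this reason the argument does not settle the conjecture in~\cite[Section~4]{Me19}, which concerns quasiconformal homeomorphisms with quasi-round wandering domains.

\end{document}
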